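\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\FF}{{\mathcal F}}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{{\mbox{\fontencoding{OT2}\fontfamily{wncyr}%
\fontseries{m}\fontshape{n}\selectfont Sh}}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}

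\begin{document}

\title[Visibility in quadratic twist families]%
{Visibility of 4-covers and 5-covers in quadratic twist families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve whose $2$-division field has Galois
group $S_3$. We show that, for a set of quadratic twists of $E$ of
density one, every element of order $4$ in the Tate-Shafarevich group
is visible in infinitely many abelian surfaces. To do so we prove the
Hasse principle, and Zariski density of rational points, for the
K3-surfaces that Bruin and Fisher attach to these elements. The proof
uses the recent converse theorem for Selmer corank one, and does not
need Schinzel's hypothesis.

We also prove visibility in an abelian surface for elements of order
$5$, on almost all twists whose $5$-Selmer group is not exceptionally
large, when $E$ has no rational $5$-isogeny. For elements of order $8$
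we show that it fails for a positive proportion of twists.
\end{abstract}

\maketitle
\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. An element of the
Tate-Shafarevich group $\Sha(E)$ is \emph{visible} in an abelian
variety $A\supset E$ if it maps to zero in $H^1(\Q,A)$. The
corresponding genus one curve is then a coset of $E$ in $A$. Cremona
and Mazur \cite{CM} observed that very often $A$ can be taken to be a
surface, and so one asks for which $n$ this is true of the elements of
order $n$.

For $n\geq3$ this is a question about rational points. Lift the given
element to a class $\xi$ in the Selmer group $\Sel_n(E)$. Let
$X^+_E(n)$ and $X^-_E(n)$ be the modular curves parametrising elliptic
curves $E_t$ with an isomorphism $E[n]\cong E_t[n]$ that preserves,
respectively inverts, the Weil pairing. The class $\xi$ determines an
$n$-cover of each $E_t$, and these covers are the fibres of a surface
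\[ S^\pm_{E,\xi}(n)\longrightarrow X^\pm_E(n). \]
A rational point on a smooth fibre makes our element visible in an
abelian surface isogenous to $E\times E_t$. For the minus sign this
abelian surface is principally polarized. The surface
$S^+_{E,\xi}(n)$ always has points everywhere locally, since one of
its fibres is the $n$-cover of $E$ itself.

Elements of order $2$ are always visible in an abelian surface
\cite{Bruin,Klenke}. So are elements of order $3$, because
$S^\pm_{E,\xi}(3)$ is a rational surface \cite{Mazur,BD}. For
$n\geq6$ the modular curves have positive genus, and Fisher
\cite{Fisher} found elements of orders $6$ and $7$ that are not
visible in any abelian surface.

This leaves $n=4$ and $n=5$, where the base has genus $0$ but the
surface is not rational. For $n=4$ it is a K3-surface, and for $n=5$
it has Kodaira dimension $1$. Bruin and Fisher \cite{BF} gave
equations for $S^\pm_{E,\xi}(4)$, found examples where
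$S^-_{E,\xi}(4)$ is not locally soluble, and raised the question of
the Hasse principle for $S^+_{E,\xi}(4)$. (An earlier preprint
\cite{Sadek} announced visibility for elements of order $4$. The
problem is treated as open in \cite{BF}, and we do not use that
preprint.)

In this article we answer the question of Bruin and Fisher for almost
all curves in a quadratic twist family. We write $E^D$ for the twist
of $E$ by a squarefree integer $D$. The phrases \emph{almost all} and
\emph{positive proportion} refer to natural density, with $D$ ordered
by absolute value.

\begin{Theorem}\label{T:four}
Let $E/\Q$ be an elliptic curve with $\Gal(\Q(E[2])/\Q)\cong S_3$.
For almost all $D$ the following holds, for every
$\xi\in\Sel_4(E^D)$ of order $4$ and for both signs. If the
K3-surface $S^\pm_{E^D,\xi}(4)$ has points everywhere locally, then
its rational points are Zariski dense.
\end{Theorem}

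\begin{Corollary}\label{C:four}
With $E$ as above, for almost all $D$, every element of order $4$ in
$\Sha(E^D)$ is visible in infinitely many pairwise non-isogenous
abelian surfaces.
\end{Corollary}

By work of Smith \cite{Smith}, a positive proportion of the groups
$\Sha(E^D)$ do contain elements of order $4$. For the minus sign,
Theorem~\ref{T:four} says that for almost all twists these elements
are visible in a principally polarized abelian surface, unless there
is a local obstruction as in \cite{BF}.

\begin{Theorem}\label{T:five}
Let $E/\Q$ be an elliptic curve with no rational $5$-isogeny. There
exists $\delta>0$ such that the following holds for all but
$O(X^{1-\delta})$ squarefree $D$ with $|D|\leq X$. If
\begin{equation}\label{E:rank}
\dim\Sel_5(E^D)\leq\delta\,\frac{\log X}{\log\log X},
\end{equation}
then every element of $\Sha(E^D)[5]$ is visible in a principally
polarized abelian surface.
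\end{Theorem}

The standard heuristics for Selmer groups predict that
\eqref{E:rank} holds for almost all $D$, but we cannot prove this.
Our last result shows that Corollary~\ref{C:four} does not extend to
the next power of $2$.

\begin{Theorem}\label{T:eight}
Let $E/\Q$ be an elliptic curve with $E(\Q)[2]=0$. For a positive
proportion of $D$, the group $\Sha(E^D)$ has an element of order $8$
that is not visible in any abelian surface.
\end{Theorem}

Our starting point is the method of Swinnerton-Dyer \cite{SD},
developed in \cite{CSS}. One looks for a locally soluble fibre whose
Jacobian has the smallest possible Selmer group. This method usually
depends on two conjectures.
\begin{enumerate}
\item Finiteness of $\Sha$ is needed to deduce that the fibre has a
rational point. The case we require is proved in two recent preprints
of OpenAI \cite{OA1,OA2}; see Theorem~\ref{T:converse}. We use this
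result only for this last step. Colliot-Th\'el\`ene and Skorobogatov
\cite{CS} have used it to prove the first cases of the Hasse principle
for K3-surfaces. They treat Kummer surfaces of products of elliptic
curves, and pencils with rational $2$-torsion whose singular fibres
all lie above rational points.
\item Schinzel's hypothesis is needed to control the primes of bad
reduction of the fibre. In our case it would be applied to a
polynomial of degree $6$ or $12$, in general irreducible. This
polynomial is the same for all $D$, so averaging over polynomials as
in \cite{SS} is not available either.
\end{enumerate}
The main point of this article is to avoid (ii). We use a sieve to
find fibres with a bounded number of uncontrolled bad primes. Such a
prime has no effect on the $2$- or $5$-Selmer group if the reduction
there is \emph{non-split}, and this condition varies with $D$. For
$n=4$ the fibre must satisfy further solubility conditions, both at
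these primes and at the primes dividing $D$. We single out one prime
$p\mid D$ where $2\xi$ ramifies, and use reciprocity to turn the
conditions at the uncontrolled primes into Chebotarev conditions on
$p$. Solubility at $p$ itself then follows because the Cassels-Tate
pairing is alternating. Since the argument averages over $D$, it does
not decide the question for an individual curve.

\subsection{Outline of the article}
In Section~\ref{S:prelim} we recall the facts we need about
visibility and twisted modular curves. In Section~\ref{S:local} we
compare the local conditions for congruent elliptic curves.
Section~\ref{S:analytic} contains the analytic input, and in
Section~\ref{S:cut} we show how to make the Selmer group of a fibre
one-dimensional. Theorem~\ref{T:five} is the simpler case, and is
proved in Section~\ref{S:five}. We prove Theorem~\ref{T:four} in
Section~\ref{S:four}, and Theorem~\ref{T:eight} in
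Section~\ref{S:eight}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Until the end of Section~\ref{S:four} we are in one of two cases.
Either $(n,\ell)=(4,2)$, the curve $E$ is as in
Theorem~\ref{T:four}, and a sign $\pm$ is fixed; or
$(n,\ell)=(5,5)$, the curve $E$ is as in Theorem~\ref{T:five}, and
the sign is $+$. Implied constants may depend on $E$. We put
\[ V=E^D[n],\qquad M=E^D[\ell]. \]
As a group we identify $V$ with $E[n]$. If $n=4$ then the Galois
module $M$ does not depend on $D$. In both cases $M$ is absolutely
irreducible; for $n=5$ this is because it is irreducible and complex
conjugation has distinct eigenvalues.

For $\xi\in H^1(\Q,V)$ we write $x\in H^1(\Q,M)$ for its image under
multiplication by $n/\ell$. If $\xi$ has order $n$ then $x\neq0$.

We fix embeddings $\Qbar\subset\Qbar_v$ and Frobenius elements
$\Fr_q$. For an unramified module $N$, evaluation at $\Fr_q$
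identifies $H^1_\ur(\Q_q,N)$ with $N/(\Fr_q-1)N$. The local Tate
pairing is written $\langle\ ,\ \rangle_v$. The image of a local
Kummer map is its own orthogonal complement, so its order depends only
on the Galois module. At a prime of good reduction not dividing $n$ it
is the unramified subgroup.

\subsection{Visibility and the converse theorem}
Let $\sigma\colon E_1[n]\to E_2[n]$ be an isomorphism of Galois
modules, and let $A$ be the quotient of $E_1\times E_2$ by its graph.
The two maps $E_1[n]\to A$, through $E_1$ and through $E_2$, agree up
to sign. So if $\sigma_*\xi$ comes from a point of $E_2(\Q)$, then the
image of $\xi$ in $H^1(\Q,E_1)$ is visible in $A$. If $\sigma$ inverts
the Weil pairing then $A$ is principally polarized; see
\cite[Sections 1 and 8]{BF}.

\begin{Theorem}[\cite{OA1} for $\ell=2$, and \cite{OA2} in general]
\label{T:converse}
Let $E'/\Q$ be an elliptic curve and $\ell$ a prime. If
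$\Sel_{\ell^\infty}(E')$ has $\Z_\ell$-corank at most $1$, then
$\Sha(E')$ is finite.
\end{Theorem}

\begin{Corollary}[{cf.\ \cite[Corollary 1.3]{CS}}]\label{C:converse}
Suppose that $E'(\Q)[\ell]=0$ and $\dim\Sel_\ell(E')=1$. Then every
everywhere locally soluble $n$-cover of $E'$ has infinitely many
rational points.
\end{Corollary}
\begin{proof}
The group $\Sha(E')$ is finite, so $\dim\Sha(E')[\ell]$ is even by
\cite{Cassels}. Hence $\Sha(E')[\ell]=0$ and $E'(\Q)$ has rank $1$.
\end{proof}

\subsection{Twisted modular curves}
The curve $X^\pm_E(n)$ has genus $0$ and a non-cuspidal rational
point. For the minus sign this is shown in \cite[Section 7.1]{BF}. We
choose a coordinate $t$ on it such that $t=\infty$ is not a cusp. The
cusps are then the roots of a monic polynomial $d\in\Q[t]$, of degree
$6$ if $n=4$ and degree $12$ if $n=5$. They correspond, Galois
equivariantly, to the surjections $\lambda\colon E[n]\to\Z/n\Z$ taken
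up to sign.

For non-cuspidal $t$ we identify $E_t[n]=E[n]$, and hence
$E_t^D[n]=V$. We write
\[ \KK_{n,v}(t)\subset H^1(\Q_v,V),\qquad
   \KK_{\ell,v}(t)\subset H^1(\Q_v,M) \]
for the images of the Kummer maps for $E_t^D/\Q_v$, and $\KK_{n,v}$,
$\KK_{\ell,v}$ for those for $E^D$. The surface $S^\pm_{E^D,\xi}(n)$
is the smooth, relatively minimal surface whose fibre above $t$ is the
$n$-cover of $E_t^D$ given by $\xi$. This fibre has a $\Q_v$-point if
and only if $\xi_v\in\KK_{n,v}(t)$.

We fix a finite set of places $\Sigma$ containing $\infty$, the primes
up to $13$, and the primes of bad reduction for $E$. We take it large
enough that $t$ identifies the integral model of $X^\pm_E(n)$ with
$\PP^1$ away from $\Sigma$. By the theory of generalised elliptic
curves \cite{DR}, the following then hold for $q\notin\Sigma$ and
non-cuspidal $t\in\PP^1(\Q_q)$.
\begin{itemize}
\item If $t$ does not reduce to a cusp then $E_t$ has good reduction.
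\item If $t$ reduces to the cusp $\pm\lambda$ then $E_t$ has
multiplicative reduction. Its geometric component group $\Phi$ is
cyclic of order divisible by $n$, and the specialisation map
$E_t[n]\to\Phi$ is $\lambda$ followed by an isomorphism
$\Z/n\Z\cong\Phi[n]$.
\end{itemize}
If $n=4$ we also require that the primes above $\Sigma$ generate the
class group of the cubic subfield of $\Q(E[2])$, and that the primes
outside $\Sigma$ are large enough for the use of the Weil bound in
Lemma~\ref{L:D}(iii).

\begin{Lemma}\label{L:box}
There are finitely many non-empty open sets
$U=\prod_{v\in\Sigma}U_v$, with $U_v\subset\Q_v$ containing no cusp,
having the following properties.
\begin{enumerate}
\item For every $D$ and $v\in\Sigma$, the groups $\KK_{n,v}(t)$ and
$\KK_{\ell,v}(t)$ do not depend on $t\in U_v$.
\item If $S^\pm_{E^D,\xi}(n)$ has points everywhere locally, then for
one of these sets $\xi_v\in\KK_{n,v}(t)$ for all $v\in\Sigma$ and
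$t\in U_v$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By the implicit function theorem, a class in $\KK_{n,v}(t)$ also lies
in $\KK_{n,v}(t')$ for $t'$ close to $t$. These finite groups have the
same order, so $\KK_{n,v}(t)$ is locally constant in $t$. The same is
true of its image $\KK_{\ell,v}(t)$.

For each $v\in\Sigma$ there are only finitely many possibilities for
the class of $D$ in $\Q_v^\times/\Q_v^{\times2}$ and for $\xi_v$. If
the corresponding smooth surface has a $\Q_v$-point, then it has one
above a non-cuspidal $t_v\in\Q_v$. We take products of sufficiently
small neighbourhoods of these finitely many $t_v$.
\end{proof}

We call these sets \emph{boxes}, and say that a box as in (ii) is
\emph{adapted} to $\xi$.

\section{Comparing local conditions}\label{S:local}

The first two lemmas are variants of comparisons made in
\cite{CM,MRcomp}.

\begin{Lemma}\label{L:D}
Let $q\notin\Sigma$ be a prime dividing $D$.
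\begin{enumerate}
\item If $n=5$ then $H^1(\Q_q,V)=0$.
\item If $n=4$ then the non-zero elements of $\KK_{2,q}$ are ramified,
and $\KK_{2,q}(t)=\KK_{2,q}$ whenever $E_t$ has good reduction at $q$.
\item If $n=4$ then there is a non-cuspidal $a_q\in\F_q$, independent
of $D$, such that $\KK_{4,q}(t)=\KK_{4,q}$ whenever
$t\equiv a_q\pmod q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Inertia acts on $V$ through a non-trivial quadratic character, so
$H^0(\Q_q,V)=0$. Local duality and the Euler characteristic formula
give the result.

(ii) Let $E'$ be $E^D$, or $E_t^D$ with $E_t$ of good reduction. An
element of inertia acts on $E'[2^\infty]$ as $-1$. Since $q$ is odd,
\[ E'(\Q_q)/2^kE'(\Q_q)\cong E'(\Q_q)[2^\infty]=H^0(\Q_q,M) \]
for all $k\geq1$. The Kummer image in $H^1(\Q_q,E'[2^k])$ is therefore
determined by the Galois module $E'[2^{k+1}]$. Taking $k=1$ gives the
equality. The Kummer class of $T\in H^0(\Q_q,M)$ takes the value $T$
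on the above element of inertia, so it is ramified if $T\neq0$.

(iii) The curve $X^\pm_E(8)$ is smooth over $\Z_q$, with geometrically
connected fibres of genus $5$. It is finite \'etale over $X^\pm_E(4)$
away from the cusps. By the Weil bound it has an $\F_q$-point whose
image $a_q$ is neither a cusp nor $\infty$. If $t\equiv a_q$ then by
Hensel's lemma the isomorphism $E[4]\cong E_t[4]$ extends to an
isomorphism $E[8]\cong E_t[8]$ over $\Q_q$. Now take $k=2$ above.
\end{proof}

\begin{Lemma}\label{L:cusp}
Let $q\notin\Sigma$ be a prime not dividing $D$, and suppose that $t$
reduces to the cusp $\pm\lambda$. Let $\xi\in H^1_\ur(\Q_q,V)$, with
image $x\in H^1_\ur(\Q_q,M)$.
\begin{enumerate}
\item Suppose $E_t^D$ has split reduction. Then $\xi\in\KK_{n,q}(t)$
if and only if $\lambda(\xi(\Fr_q))=0$. Likewise a class
$\eta\in H^1_\ur(\Q_q,M)$ lies in $\KK_{\ell,q}(t)$ if and only if
$\lambda(\eta(\Fr_q))=0$.
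\item Suppose $E_t^D$ has non-split reduction. Then
$\KK_{\ell,q}(t)=H^1_\ur(\Q_q,M)$. If $n=4$ and
$\lambda(x(\Fr_q))=0$, then $\xi\in\KK_{4,q}(t)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \cite[Proposition I.3.8]{Milne} the unramified part of
$H^1(\Q_q,E_t^D)$ is $\Phi/(\Fr_q-1)\Phi$. So an unramified class lies
in the Kummer image if and only if its value at $\Fr_q$ specialises
into $(\Fr_q-1)\Phi$. In the split case this subgroup is zero, which
gives (i).

In the non-split case it is $2\Phi$. We have $\Phi[\ell]\subset2\Phi$,
where for $\ell=2$ we use that $\Phi$ is cyclic of order divisible by
$4$. Thus $H^1_\ur(\Q_q,M)\subset\KK_{\ell,q}(t)$, and the two groups
have the same order. Finally, if $n=4$ and $\lambda(x(\Fr_q))=0$ then
$\xi(\Fr_q)$ specialises into $\Phi[2]\subset2\Phi$.
\end{proof}

\begin{Lemma}\label{L:last}
Let $E'/\Q$ be an elliptic curve, and let $\xi\in H^1(\Q,E'[4])$ have
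image $x\in\Sel_2(E')$. Let $p$ be a prime such that
$\dim H^1(\Q_p,E'[2])=2$ and $x_p\neq0$. If $\xi$ lies in the local
Kummer image at every place other than $p$, then $\xi\in\Sel_4(E')$.
\end{Lemma}
\begin{proof}
Write $\delta_2,\delta_4$ for the Kummer maps over $\Q_p$, and $\iota$
for the inclusion $E'[2]\subset E'[4]$. Choose $P\in E'(\Q_p)$ with
$\delta_2(P)=x_p$. Then $\xi_p-\delta_4(P)=\iota_*u$ for some
$u\in H^1(\Q_p,E'[2])$. At the other places the analogous class $u$
can be taken to be zero. By its definition \cite[Section I.6]{Milne},
the Cassels-Tate pairing of $x$ with itself is therefore
$\langle u,x_p\rangle_p$. This vanishes, as the pairing is alternating
\cite{Cassels}. The line spanned by $x_p$ is its own orthogonal
complement, so $u\in\{0,x_p\}$. Since $\iota_*x_p=\delta_4(2P)$, we
conclude that $\xi_p=\delta_4(\pm P)$.
\end{proof}

\section{Almost primes and the Chebotarev density theorem}
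\label{S:analytic}

\begin{Lemma}\label{L:sieve}
There are positive integers $w$ and $C$ such that the following holds
for all sufficiently large $Y$. Let $U$ be a box, let $m\leq Y$ be a
squarefree positive integer coprime to the primes in $\Sigma$, let
$a\in\Z/m\Z$, and let $B$ be a set of at most $Y$ primes. Put
$H=\lceil\sqrt Y\rceil$. Then there are rational numbers
$t_1,\ldots,t_H$ in $U$, congruent to $a$ modulo $m$, such that the
sets
\[ P_j=\{q\notin\Sigma : q\nmid m\text{ and }t_j
   \text{ reduces to a cusp modulo }q\} \]
are disjoint from each other and from $B$, have at most $w$ elements,
and are contained in the interval $(Y^2,Y^C]$.
\end{Lemma}
\begin{proof}
Fix a positive integer $N$, whose prime factors are the primes in
$\Sigma$, such that $NU_v$ contains a residue class of $\Z_v$ modulo
$N^2$ for every box and every finite $v\in\Sigma$. Let $\kappa$ be a
large absolute constant, and put $w=7\kappa$ and $C=13\kappa$. Choose
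a prime $b\in[Y^\kappa,2Y^\kappa]$, and consider $t=u/(Nb)$ with
$u\in\Z$. The conditions $t\in U$ and $t\equiv a\pmod m$ hold as $u$
runs through $T\asymp b/m$ consecutive terms of a progression with
common difference $N^2m$, all of size $O(b)$.

Put $G(u)=(Nb)^{\deg d}d(u/Nb)$. For a prime $q\notin\Sigma$ other
than $b$, the point $t$ reduces to a cusp if and only if $q\mid G(u)$.
This happens for at most $12<q$ classes modulo $q$. By the fundamental
lemma of the sieve \cite[Theorem 2.5]{HR}, if $\kappa$ is large enough
then for $\gg T/(\log Y)^{12}$ of our $u$ it does not happen for any
$q\leq Y^2$ with $q\notin\Sigma$ and $q\nmid m$.

Suppose $t_1,\ldots,t_{j-1}$ have been chosen. The set
$B\cup P_1\cup\dots\cup P_{j-1}$ has at most $2Y$ elements. Those
exceeding $Y^2$ divide $G(u)$ for at most $24Y(T/Y^2+1)\ll T/Y$ values
of $u$. We discard these values, and the $O(1)$ multiples of $b$. Any
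remaining $u$ will do. Indeed $t$ reduces to $\infty$ modulo $b$, and
$G(u)$ is a non-zero rational number of size $O(Y^{12\kappa})$ with
bounded denominator.
\end{proof}

We now fix $g=10^6\cdot8^{2w}$. In the rest of this section $K$ is a
Galois extension of $\Q$ of degree at most $g$. Let $f(K)$ be the
product of the primes outside $\Sigma$ that ramify in $K$. The
discriminant of $K$ is $O(f(K)^g)$. So the following is a special case
of a theorem of Lemke Oliver and Smith
\cite[Definition 1.8 and Theorem 1.9]{LS}, obtained by taking their
$\epsilon$ to be $1/(8gwC)$.

\begin{Theorem}\label{T:LS}
There are constants $A,c>0$, and a set of fields $K$ called
\emph{exceptional}, with the following properties.
\begin{enumerate}
\item The number of exceptional $K$ with $f(K)\leq Z$ is
$O(Z^{1/(4wC)})$.
\item If $K\neq\Q$ is not exceptional, $\chi$ is a faithful
irreducible character of $\Gal(K/\Q)$, and
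$Z\geq(\log|\operatorname{disc}K|)^A$, then
\[ \Big|\sum_{p\leq Z}\chi(\Fr_p)\Big|
   \leq\frac{Z}{\log Z}\,e^{-c\sqrt{\log Z}}, \]
where the sum is over unramified primes.
\end{enumerate}
\end{Theorem}

\begin{Definition}
Fix a finite set $\FF$ of fields, containing the Galois subfields of
$\Q(E[n])$. We say that $K$ is \emph{typical} if all its exceptional
subfields belong to $\FF$.
\end{Definition}

Every irreducible character of $\Gal(K/\Q)$ is faithful for some
Galois subfield. We apply (ii) to the subfields outside $\FF$, and the
classical Chebotarev theorem to those in $\FF$. It follows that if $K$
is typical, $f(K)\leq X^{4wC}$, and $\phi$ is a bounded class function
on $\Gal(K/\Q)$ with mean $\overline\phi$, then
\begin{equation}\label{E:cheb}
\sum_{p\leq Z}\phi(\Fr_p)
=\pi(Z)\big(\overline\phi+O(e^{-c\sqrt{\log Z}})\big)
\quad\text{for } Z\geq(\log X)^A.
\end{equation}
Here $X$ is large, we have increased $A$ so that in particular
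$A\geq3$, and we have decreased $c$. The constants may depend on $\FF$.

\section{Cutting down the Selmer group}\label{S:cut}

Let $|D|\leq X$, where $X$ is large and $D$ has a prime factor outside
$\Sigma$. Let $\xi\in\Sel_n(E^D)$ have order $n$, and let $U$ be a box
adapted to $\xi$. Let $R\subset H^1(\Q,M)$ be the Selmer group with
local conditions
\[ \KK_{\ell,v}(t)\ \text{ for } v\in\Sigma
   \text{ (where $t\in U_v$)},\qquad
   \KK_{\ell,v}\ \text{ for } v\notin\Sigma. \]
These conditions are self-dual, and $0\neq x\in R$. We put
$r=\dim R$.

Let $F=\Q(E[n],\sqrt D)$. For $\eta\in R$, the classes $\xi$ and
$\eta$ restrict to an equivariant homomorphism
$\Gal(\Qbar/F)\to V\oplus M$. Let $F(\xi,\eta)$ be the fixed field of
its kernel. It is Galois over $\Q$, of degree at most $g$, and is
unramified outside $\Sigma$ and the primes dividing $D$. We lower the
Selmer rank one prime at a time, in the manner of \cite{MR}.

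\begin{Lemma}\label{L:cut}
Suppose that $r\leq\log X$ and that the fields $F(\xi,\eta)$ are
typical. If $n=4$, suppose also that every non-zero element of $R$
ramifies at some prime outside $\Sigma$. Then there are distinct
primes $q_1,\ldots,q_{r-1}\leq(\log X)^A$, outside $\Sigma$ and
splitting completely in $F$, and cusps
$\pm\lambda_1,\ldots,\pm\lambda_{r-1}$, such that
\begin{enumerate}
\item $\xi(\Fr_{q_i})=0$ for all $i$;
\item the linear maps $\eta\mapsto\lambda_i(\eta(\Fr_{q_i}))$ on $R$
have common kernel $\langle x\rangle$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $\Gal(F/\Q)=\Gal(\Q(E[n])/\Q)\times C_2$. We first show that
restriction to $F$ is injective on $R$. If $n=5$ then the central
factor $C_2$ acts on $M$ as $-1$, so $H^1(F/\Q,M)=0$. If $n=4$ then a
class in $H^1(F/\Q,M)$ restricts to an invariant element of
$\Hom(C_2,M)$, which must be zero. The class is then inflated from
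$\Q(E[4])$, and so is unramified outside $\Sigma$. By hypothesis it is
not a non-zero element of $R$.

Let $\eta\in R\setminus\langle x\rangle$. The restrictions of $x$ and
$\eta$ are linearly independent, and $M$ is absolutely irreducible, so
$(x,\eta)\colon\Gal(\Qbar/F)\to M\oplus M$ is surjective. This is the
reduction of $(\xi,\eta)$ modulo $\ell$, which is therefore also
surjective. By \eqref{E:cheb}, a proportion at least $1/(2g)$ of the
primes $q\leq(\log X)^A$ split completely in $F$ and satisfy
$\xi(\Fr_q)=0$ and $\eta(\Fr_q)\neq0$. We pick one that is outside
$\Sigma$ and not yet used, and a cusp with
$\lambda(\eta(\Fr_q))\neq0$. The resulting linear map has image of
order $\ell$, and kills $x$ but not $\eta$. We repeat this $r-1$
times, always taking $\eta$ in the kernel of the maps already chosen.
\end{proof}

Since $q_i$ splits completely in $F$, it does not divide $D$, and the
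cusp $\pm\lambda_i$ is defined over $\F_{q_i}$.

\begin{Proposition}\label{P:cut}
With notation as in Lemma~\ref{L:cut}, let $t\in U$ be a rational
number such that
\begin{enumerate}
\item $t$ reduces to $\pm\lambda_i$ modulo $q_i$ for all $i$;
\item at every other prime $q\notin\Sigma$ with $q\nmid D$ where $t$
reduces to a cusp, the curve $E_t^D$ has non-split reduction;
\item if $n=4$ then $E_t$ has good reduction at every prime
$q\notin\Sigma$ dividing $D$.
\end{enumerate}
Then $\Sel_\ell(E_t^D)=\langle x\rangle$.
\end{Proposition}
\begin{proof}
By Lemmas~\ref{L:D} and~\ref{L:cusp}(ii), the local conditions for $R$
and for $\Sel_\ell(E_t^D)$ agree except at the $q_i$. At $q_i$ they
are the two-dimensional spaces $N_i=H^1_\ur(\Q_{q_i},M)$ and
$N_i'=\KK_{\ell,q_i}(t)$. Frobenius at $q_i$ acts trivially on $V$,
and hence on $\Phi[n]$. As $n>2$, the reduction of $E_t^D$ is split.
By Lemma~\ref{L:cusp}(i), $N_i\cap N_i'$ is the line cut out by
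$\lambda_i$.

Let $R^-\subset R\subset R^+$ be the Selmer groups obtained by using
the conditions $N_i\cap N_i'$ and $N_i+N_i'$ at the $q_i$. These
conditions are dual to each other, so the Greenberg-Wiles formula
\cite[Theorem 8.7.9]{NSW} gives $\dim R^+-\dim R^-=r-1$. By
Lemma~\ref{L:cut}(ii) we have $R^-=\langle x\rangle$. Hence
$\dim R^+=r$ and $R^+=R$. Since $\Sel_\ell(E_t^D)\subset R^+$, we get
$\Sel_\ell(E_t^D)=R\cap\Sel_\ell(E_t^D)=R^-$.
\end{proof}

\section{Elements of order $5$}\label{S:five}

\begin{proof}[Proof of Theorem~\ref{T:five}]
Take $\FF$ to be the set of Galois subfields of $\Q(E[5])$. We first
check that the fields $F(\xi,\eta)$ are typical for most $D$. Let
$q\notin\Sigma$ divide $D$. The inertia group at $q$ contains an
element that fixes $\Q(E[5])$ and acts on $V$ as $-1$. Taking
commutators, we see that the normal subgroup it generates contains
$\Gal(F(\xi,\eta)/F)\subset V\oplus V$, and so is all of
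$\Gal(F(\xi,\eta)/\Q(E[5]))$. Hence a Galois subfield $K$ of
$F(\xi,\eta)$ either belongs to $\FF$, or has $f(K)$ equal to the part
of $D$ outside $\Sigma$. By Theorem~\ref{T:LS}(i), all the fields
$F(\xi,\eta)$ are typical once we discard $O(X^{1/4})$ values of $D$.

Put $Y=X^{1/(2wC)}$. For each box $U$, each squarefree $m\leq Y^{1/8}$
coprime to the primes in $\Sigma$, and each $a\in\Z/m\Z$, we choose
$t_1,\ldots,t_H$ by Lemma~\ref{L:sieve}, with $B=\emptyset$. For
$q\in P_j$ there is a sign $\varepsilon_q$ such that, when $q\nmid D$,
the curve $E_{t_j}^D$ is non-split at $q$ if and only if
$(D/q)=\varepsilon_q$. For any integer $D$ let
\[ W_j(D)=\prod_{q\in P_j}
   \Big(1+\varepsilon_q\Big(\frac Dq\Big)\Big). \]
If $i\neq j$ then $(W_i-1)(W_j-1)$ is a sum, with signs, of boundedly
many non-principal characters of modulus at most $Y^{2wC}=X$. The
P\'olya-Vinogradov inequality gives
\[ \sum_{|D|\leq X}\Big(\sum_{j=1}^H(W_j(D)-1)\Big)^2
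   \ll HX+H^2X^{1/2}\log X. \]
The number of $D$ with $W_j(D)=0$ for all $j$ is therefore $O(X/H)$.
We discard these $D$ for each of the $O(Y^{1/4})$ triples $(U,m,a)$.
This removes $O(XY^{-1/4})$ values in all.

Let $D$ be one of the remaining integers, satisfying \eqref{E:rank},
and let $0\neq\xi\in\Sel_5(E^D)$. The surface $S^+_{E^D,\xi}(5)$ has
points everywhere locally, so there is a box $U$ adapted to $\xi$. We
have $r\leq\dim\Sel_5(E^D)+O(1)$. So if $\delta$ is small enough then
Lemma~\ref{L:cut} applies, and $m=\prod q_i\leq Y^{1/8}$. Let
$a\in\Z/m\Z$ reduce to the cusp $\pm\lambda_i$ modulo each $q_i$. For
this triple some $W_j(D)$ is non-zero. Then $t=t_j$ satisfies the
conditions of Proposition~\ref{P:cut}, and so
$\Sel_5(E_t^D)=\langle\xi\rangle$.

By Corollary~\ref{C:converse} the class $\xi$ comes from $E_t^D(\Q)$.
This remains true if we compose the isomorphism $V\cong E_t^D[5]$ with
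multiplication by $2$. The new isomorphism inverts the Weil pairing,
since $2^2\equiv-1\pmod5$. So the image of $\xi$ in $\Sha(E^D)$ is
visible in a principally polarized abelian surface.
\end{proof}

\section{Elements of order $4$}\label{S:four}

In this section $n=4$. Fix $\epsilon>0$. By Theorem~\ref{T:LS}(i) the
sum of $1/f(K)$ over the exceptional fields converges. We may
therefore choose $\FF$ so that, for every $X$, at most $\epsilon X$
non-zero integers $D$ with $|D|\leq X$ are divisible by $f(K)$ for an
exceptional $K\notin\FF$. We call the other squarefree $D$
\emph{typical}. If $D$ is typical then so is every Galois field of
degree at most $g$ that is unramified outside $\Sigma$ and the primes
dividing $D$. As $\epsilon$ is arbitrary, it suffices to prove our
statements for all but $o(X)$ typical $D$ with $|D|\leq X$. We put
\[ L=\log\log X,\qquad y=\exp\big((\log X)^{1/10}\big). \]

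\subsection{Ramification of Selmer classes}
We call $p\notin\Sigma$ a \emph{transposition prime} if $\Fr_p$ acts
on $M$ with order $2$. For such a prime $\dim H^1(\Q_p,M)=2$.

\begin{Lemma}\label{L:ram}
For all but $o(X)$ typical $D$ with $|D|\leq X$, the following holds.
If $0\neq\eta\in H^1(\Q,M)$ and $\eta_q\in\KK_{2,q}$ for all
$q\notin\Sigma$, then $\eta$ ramifies at some transposition prime
$p>y$ dividing $D$.
\end{Lemma}
\begin{proof}
Write $D=D_1D_2$, where $D_2$ is the product of the transposition
primes $p>y$ dividing $D$. The transposition primes have density
$1/2$, and the primes splitting completely in $\Q(M)$ have density
$1/6$. By the Tur\'an-Kubilius inequality, for all but $o(X)$ values
of $D$ we have
\[ \omega(D_2)\geq0.44L,\qquad
   \sum_{q\mid D_1,\ q\notin\Sigma}\dim H^0(\Q_q,M)\leq0.39L, \]
the normal orders being $\frac9{20}L$ and $(\frac13+\frac1{20})L$. We
restrict to these $D$. Given $D_1$, there are then $O(2^{0.39L})$
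classes in $H^1(\Q,M)$ that are unramified outside $\Sigma$ and the
primes dividing $D_1$.

Suppose the conclusion fails for $D$ and $\eta$. Then $\eta$ is one of
these classes, and by Lemma~\ref{L:D}(ii) it is trivial at every
$p\mid D_2$. Since $H^1(S_3,M)=0$, the extension of $\Q(M)$ cut out by
$\eta$ has Galois group $M\rtimes S_3=S_4$ over $\Q$. It is typical.
The transposition primes at which $\eta$ is trivial are those whose
Frobenius in $S_4$ is a transposition. By \eqref{E:cheb}, the sum of
$1/p$ over these primes in $(y,Z]$ is
$\frac14\log(\log Z/\log y)+O(1)$.

We use the bound
\[ \sum_{k\leq Z}h(k)\ll\frac Z{\log Z}
   \exp\Big(\sum_{p\leq Z}\frac{h(p)}p\Big), \]
valid for multiplicative $h$ supported on squarefree integers with
$0\leq h(p)\leq2$ \cite[Theorem 01]{HT}. For given $D_1$ and $\eta$,
it shows that the sum of $2^{\omega(D_2)}$ over the possible
$D_2\leq Z$ is $O(Z/\sqrt{\log Z\log y})$, for $Z\geq y$. It also
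shows that the number of possible $D_1$ with
$2^j\leq|D_1|<2^{j+1}$ is $O(2^j\sqrt{\log y/(j+1)})$. We take
$Z=X/|D_1|$, which is at least $y$ because $D_2>1$. Writing
$J=\log X/\log2$, the number of $D$ for which the conclusion fails is
\[ \ll2^{0.39L-0.44L}\sum_{0\leq j\leq J-2}
   \frac X{\sqrt{(j+1)(J-j)}}\ll2^{-0.05L}X. \qedhere \]
\end{proof}

\subsection{Finding a soluble fibre}

\begin{Proposition}\label{P:fibre}
For almost all $D$ the following holds. Let $\xi\in\Sel_4(E^D)$ have
order $4$, and suppose that $S^\pm_{E^D,\xi}(4)$ has points everywhere
locally. Then there is a non-cuspidal $t\in\Q$ such that
$\xi\in\Sel_4(E_t^D)$ and $\dim\Sel_2(E_t^D)=1$.
\end{Proposition}
\begin{proof}
We may assume that $D$ is typical, has a prime factor outside
$\Sigma$, has at most $2L$ prime factors, and satisfies the conclusion
of Lemma~\ref{L:ram}.

\emph{Step 1: the candidate fibres.}
Let $U$ be a box adapted to $\xi$. Then $r=O(L)$, and
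Lemma~\ref{L:cut} gives primes $q_i$ and cusps $\pm\lambda_i$, with
$\prod q_i\leq\exp(O(L^2))$. By Lemma~\ref{L:ram} we may write
$D=pD_0$, where $p>y$ is a transposition prime at which $x$ ramifies.

Let $m$ be the product of the $q_i$ and the primes outside $\Sigma$
dividing $D_0$. Let $a\in\Z/m\Z$ reduce to $\pm\lambda_i$ modulo
$q_i$, and to the class $a_q$ of Lemma~\ref{L:D}(iii) modulo the other
primes $q\mid m$. Put $Y=X^2$, so that $m\leq Y$. Let $B$ be the set
of primes that ramify in some exceptional field $K$ with
$f(K)\leq X^{4wC}$. By Theorem~\ref{T:LS}(i) it has $O(X\log X)$
elements. Lemma~\ref{L:sieve} gives $t_1,\ldots,t_H$, with $H\geq X$.
We choose them to depend only on $(U,m,a)$.

The primes in $P_j$ exceed $X$. So they do not divide $D$, and
$E_{t_j}$ has good reduction at $p$. For $q\in P_j$ let
$\pm\lambda_q$ be the cusp to which $t_j$ reduces. Suppose that for
some $j$, and all $q\in P_j$,
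\begin{equation}\label{E:success}
E_{t_j}^D\text{ is non-split at }q
\qquad\text{and}\qquad\lambda_q(x(\Fr_q))=0.
\end{equation}
We claim that $t=t_j$ is then as required. Proposition~\ref{P:cut}
gives $\Sel_2(E_t^D)=\langle x\rangle$. The condition
$\xi_v\in\KK_{4,v}(t)$ holds for $v\in\Sigma$ by the choice of $U$, at
the $q_i$ by Lemma~\ref{L:cusp}(i), at the primes in $P_j$ by
Lemma~\ref{L:cusp}(ii), and at the primes outside $\Sigma$ dividing
$D_0$ by Lemma~\ref{L:D}(iii). At every other prime except $p$, the
curve $E_t^D$ has good reduction and $\xi$ is unramified.
Lemma~\ref{L:last} now proves the claim.

\emph{Step 2: rewriting \eqref{E:success} as a condition on $p$.}
For $q\in P_j$, let $T_q$ be the non-zero point of $M$ killed by
$\lambda_q$. It is defined over $\Q_q$, and so determines a prime
$\mathfrak q$ of degree one in the cubic subfield $k$ of $\Q(M)$. By
our choice of $\Sigma$ there exists $\alpha\in k$ generating
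$\mathfrak q$ away from $\Sigma$. Under the usual isomorphism
\[ H^1(\Q,M)\cong\ker\big(N_{k/\Q}\colon k^\times/k^{\times2}
   \to\Q^\times/\Q^{\times2}\big), \]
the element $\alpha N_{k/\Q}(\alpha)$ gives a class $z_q$. Away from
$\Sigma$ this element has odd valuation exactly at the primes above
$q$ other than $\mathfrak q$. So $z_q$ is unramified outside
$\Sigma\cup\{q\}$, and maps the inertia group at $q$ onto
$\langle T_q\rangle$.

Since $x$ is unramified at $q$, the pairing $\langle x,z_q\rangle_q$
is given by the Weil pairing of $x(\Fr_q)$ and $T_q$. It therefore
vanishes if and only if $\lambda_q(x(\Fr_q))=0$. At $p$ the class $x$
is ramified and $z_q$ is unramified. As $H^1_\ur(\Q_p,M)$ is a line,
equal to its own orthogonal complement, we have
$\langle x,z_q\rangle_p=\beta_q(p)$. Here we view the pairings as
taking values in $\F_2$, and $\beta_q(p)$ is $0$ or $1$ according as
$z_q$ is trivial or not at $p$. The sum of the local pairings over all
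places is zero. Hence \eqref{E:success} is equivalent to
\begin{equation}\label{E:frob}
\Big(\frac{q^*}p\Big)=\varepsilon_q\Big(\frac{D_0}q\Big)
\qquad\text{and}\qquad
\beta_q(p)=\sum_{v\in\Sigma\text{ or }v\mid D_0}
\langle x,z_q\rangle_v,
\end{equation}
where $q^*=(-1)^{(q-1)/2}q$, and the sign $\varepsilon_q$ is defined
as in Section~\ref{S:five}.

The sets $P_j$, the classes $z_q$, and the right hand sides in
\eqref{E:frob} depend only on $D_0$ and on the tuple
\[ \tau=\big(U,m,a,(x_v)_{v\in\Sigma\text{ or }v\mid D_0}\big). \]
For given $D_0$ there are at most $\exp(O(L^2))$ possibilities for
$\tau$. Indeed $m$ and $a$ are determined by $\prod q_i$ and a residue
class modulo $\prod q_i$, and there are $O(16^{2L})$ possibilities for
the $x_v$.

\emph{Step 3: varying $p$.}
Fix $D_0$ and $\tau$, and put $Z=X/|D_0|\geq y$. For a transposition
prime $p\leq Z$, let $W_j(p)$ be $4^{\#P_j}$ if \eqref{E:frob} holds
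for all $q\in P_j$, and $0$ otherwise.

Let $i\neq j$ and $s=\#(P_i\cup P_j)\leq2w$. Let $K$ be the extension
of $\Q(M)$ generated by the fields cut out by the $z_q$ and by the
$\sqrt{q^*}$, for $q\in P_i\cup P_j$. The classes $z_q$ are linearly
independent, as their ramification shows. So together they cut out a
field with Galois group $M^s\rtimes S_3$, whose only quadratic
subfield lies in $\Q(M)$. It follows that
\[ \Gal(K/\Q)\cong(M^s\rtimes S_3)\times C_2^s. \]
The inertia groups at the primes in $P_i\cup P_j$ generate
$\Gal(K/\Q(M))$ as a normal subgroup. So a Galois subfield of $K$
either lies in $\Q(M)$, or ramifies at a prime outside $B$. Since
$f(K)\leq X^{4wC}$, the field $K$ is typical.

On the elements of $\Gal(K/\Q)$ mapping to a transposition in $S_3$,
the $2s$ conditions \eqref{E:frob} are independent, and each holds
with probability $1/2$. As $P_i$ and $P_j$ are disjoint, the function
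$(W_i-1)(W_j-1)$ has mean zero on these elements. By \eqref{E:cheb},
summing over transposition primes,
\[ \sum_{p\leq Z}\Big(\sum_{j=1}^H(W_j(p)-1)\Big)^2
   \ll HZ+H^2Ze^{-c\sqrt{\log y}}. \]
The number of $p\leq Z$ with $W_j(p)=0$ for all $j$ is therefore
$O(Ze^{-c\sqrt{\log y}})$.

If the proposition fails for $D$, then by Steps 1 and 2 we have
$D=pD_0$ with $p$ one of these primes, for some $\tau$. Summing over
$\tau$ and $D_0$, the number of such $D$ is
\[ \ll X\log X\cdot\exp\big(O(L^2)-c(\log X)^{1/20}\big)=o(X).
   \qedhere \]
\end{proof}

\subsection{Zariski density}
To pass from one fibre to infinitely many, we use the fact that
Shioda's modular surface of level $4$ is a Kummer surface \cite{BH}.

\begin{Lemma}\label{L:dense}
If a smooth fibre $\Gamma$ of $S=S^\pm_{E^D,\xi}(4)$ has infinitely
many rational points, then $S(\Q)$ is Zariski dense.
\end{Lemma}
\begin{proof}
Over $\Qbar$ the K3-surface $S$ has $16$ disjoint sections, made up of
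the points that lie above the origin under the covering maps. Their
sum $\Theta$ is defined over $\Q$. By \cite{Nikulin} the class of
$\Theta$ is divisible by $2$ in the torsion-free group
$\Pic S_{\Qbar}$. Its half is Galois invariant, and so comes from
$\Pic S$, because $S(\Q)\neq\emptyset$. Hence there is a double cover
of $S$, defined over $\Q$, branched exactly along $\Theta$.

Contracting the $16$ curves above $\Theta$ gives a surface $A$ over
$\Q$. Again by \cite{Nikulin}, $A_{\Qbar}$ is an abelian surface. If
we take the origin at one of the $16$ contracted points, then these
points are the $2$-torsion and the covering involution is $-1$. For
odd $e$ the multiplication map $[e]$ does not depend on which of them
is the origin. So $[e]$ is defined over $\Q$, and induces a rational
map $\psi_e\colon S\dashrightarrow S$ over $\Q$.

The curve $\widetilde\Gamma\subset A$ above $\Gamma$ is a double cover
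of $\Gamma$ branched at $16$ points. It is geometrically irreducible
of genus $9$, so only finitely many translations preserve it. The
degree of $\widetilde\Gamma\to[e]\widetilde\Gamma$ is therefore
bounded, and the degree of $[e]\widetilde\Gamma$ with respect to an
ample class tends to infinity with $e$. It follows that there are
infinitely many distinct irreducible curves $\psi_e(\Gamma)$, and each
has infinitely many rational points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:four} and Corollary~\ref{C:four}]
By Corollary~\ref{C:converse}, the fibre found in
Proposition~\ref{P:fibre} has infinitely many rational points.
Lemma~\ref{L:dense} then gives the theorem.

An element of order $4$ in $\Sha(E^D)$ lifts to a class
$\xi\in\Sel_4(E^D)$ of order $4$, and $S^+_{E^D,\xi}(4)$ has points
everywhere locally. By the theorem, infinitely many smooth fibres have
rational points. So the element is visible in a surface isogenous to
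$E^D\times E_t^D$ for infinitely many $t$. These surfaces lie in
infinitely many isogeny classes, since $j(E_t)$ is non-constant and an
isogeny class of elliptic curves over $\Q$ is finite.
\end{proof}

\section{Elements of order $8$}\label{S:eight}

We use two consequences of \cite[Theorem 1.5]{Smith}, for an elliptic
curve over $\Q$ with no rational point of order $2$. First, almost all
its quadratic twists have rank at most $1$. Second, for each finite
abelian $2$-group $G$, a positive proportion of its twists have rank
$0$ and $\Sha[2^\infty]\cong G\times G$. The first part of the
following proof is as in \cite{Fisher} and \cite[Section 9]{BF}.

\begin{proof}[Proof of Theorem~\ref{T:eight}]
Suppose that $E^D$ has rank $0$, and that an element of order $8$ in
$\Sha(E^D)$ is visible in an abelian surface $A$. Put $E'=A/E^D$.
Choose a homomorphism $\varphi\colon E'\to A$ whose composite with
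$A\to E'$ is multiplication by some $N\geq1$. The kernel of
$H^1(\Q,E^D)\to H^1(\Q,A)$ is the image of
\[ E'(\Q)\longrightarrow H^1(\Q,E'[N])
   \stackrel{\varphi_*}\longrightarrow H^1(\Q,E^D). \]
Since $E^D$ has no rational $2$-isogeny, the $2$-primary part of
$\varphi(E'[N])$ is $E^D[2^l]$ for some $l$, and $l\geq3$. Thus
$\varphi$ induces an isomorphism $E'[2^l]\cong E^D[2^l]$, and the
$2$-primary part of the kernel is the image of $E'(\Q)/2^lE'(\Q)$.
This last group is free over $\Z/2^l\Z$. It injects into
$H^1(\Q,E^D)$, because $E^D(\Q)/2E^D(\Q)=0$. Our element therefore
comes from $E'(\Q)/8E'(\Q)$, by way of an isomorphism
$E'[8]\cong E^D[8]$.

Twisting by $D$, this isomorphism gives a rational point on one of
four twists of $X(8)$ that depend only on $E$. These curves have genus
$5$. By Faltings' theorem there are only finitely many pairs
$(E_i,\sigma_i)$, say $h$, with $\sigma_i\colon E_i[8]\cong E[8]$. For
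almost all $D$ every $E_i^D$ has rank at most $1$. If in addition
$E^D$ has rank $0$, then at most $8h$ elements of order $8$ in
$\Sha(E^D)$ are visible in abelian surfaces. We finish by choosing $G$
so that $G\times G$ has more than $8h$ elements of order $8$.
\end{proof}

\end{document}
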